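\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
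\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{Polynomial point counts on moduli spaces of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning, Larson, Payne, and Willwacher proved that the number of genus $g$ curves over $\F_q$ is a polynomial in $q$ exactly when $g\leq 8$. We give a shorter proof. In genus twelve, holomorphic $17$-forms and the discriminant of the binary cubic take the place of $H^{13}(\Mb_{g,n})$. For $g>70$, an estimate by hand replaces a computer-assisted asymptotic analysis. For $g\leq 8$, one stratification argument suffices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a prime power $q$, write $N_g(q)$ for the number of smooth projective genus $g$ curves over $\F_q$, counted up to isomorphism over $\overline{\F}_q$. For $g=0,1,2$ this number is $1$, $q$, $q^3$. Call $N_g$ \emph{polynomial} if a single element of $\Z[x]$ gives all of its values. Our purpose is a short proof of the main theorem of Canning, Larson, Payne, and Willwacher \cite[Theorem~1.1]{CLPW}.

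\begin{thm}\label{thm:main}
The count $N_g$ is polynomial for every $g\leq 8$ and for no $g\geq 9$.
\end{thm}

\subsection{Point counts and Euler characteristics}
Let $\chi_{r,s}(\M_g)$ be the alternating sum over $i$ of the Hodge numbers of type $(r,s)$ of $H^i_c(\M_g)$, and let $\chi_k=\sum_{r+s=k}\chi_{r,s}$. A nonzero $\chi_{r,s}(\M_g)$ with $r\neq s$ prevents $N_g$ from being polynomial. Payne and Willwacher found a generating function for $\chi_{11}$ and evaluated it up to genus $70$ \cite[Section~7]{PW24}. The outcome, as recorded in \cite[\S1.1]{CLPW}, is that
\begin{equation}\label{eq:PW}
\chi_{11}(\M_g)\neq 0\qquad\text{for } 9\leq g\leq 70,\quad g\neq 12.
\end{equation}

The proof in \cite{CLPW} starts from \eqref{eq:PW} and settles the three remaining ranges: $g\leq 8$, $g=12$, and $g>70$. We start from the same point and give a simpler argument in each range. We use no statement proved in \cite{CLPW}. The published evaluation \eqref{eq:PW} is the only machine computation that we invoke; we quote it and have not repeated it.

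\subsection{Low genus}
We call a cohomology group \emph{Tate} if all of its simple subquotients, as a mixed Hodge structure and as an $\ell$-adic Galois representation, are of the form $\Q(-j)$.

\begin{thm}\label{thm:tate}
For $2\leq g\leq 8$, the cohomology $H^*_c(\M_g)$ is Tate.
\end{thm}

As in \cite[Section~4]{PW24} and \cite[Section~3]{CLPW}, the reason is that flipping loops of stable graphs kills the non-Tate classes. In genus at least three we also rely on the same earlier results about pure weight cohomology \cite{CL22,CL24,CLP24}. The difference is that we flip loops on open strata instead of on their closures. The excess filtration, its behavior under pushforward, the semi-tautological extensions, and the table of $\bbS_n$-representations used in \cite{CLPW} are then unnecessary.

\subsection{Genus twelve}
Here $\chi_{11}$ vanishes, and so does $\chi_{15,0}$ \cite[Theorem~1.5]{CLPW2}. The proof in \cite[Sections~4--5]{CLPW} determines $H^{13}(\Mb_{g,n})$ for all $g$ and $n$, derives a generating function for $\chi_{13}$, and evaluates it by computer. The recent extension of Theorem~\ref{thm:main} to pointed curves \cite{PW26} quotes that calculation. We use a different Hodge type.

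\begin{thm}\label{thm:twelve}
We have $\chi_{17,0}(\M_{12})=-1$.
\end{thm}

Only holomorphic forms enter, and the calculation comes down to the fact that the binary cubic has one invariant of degree four. The closest earlier work is \cite{CLPW3}. That paper determines $H^{17,0}(\Mb_{g,n})$ using $\mathbf{FA}$-modules and a vanishing theorem for graph cohomology, and it computes the type $(17,0)$ cohomology of $\M_g$ for $g\leq 13$. We therefore claim no priority for the value in Theorem~\ref{thm:twelve}. What we add is a short independent derivation, and its use in place of weight thirteen.

\subsection{Large genus}

\begin{thm}\label{thm:large}
For $g>70$ we have $|\chi_{11}(\M_g)|>(g-2)!/(2\pi)^g$.
\end{thm}

The dominant term of the generating function was identified in \cite[Section~6]{CLPW}; see also Borinsky's analysis in weight zero \cite{Bor}. The error bounds in \cite{CLPW} are computer-assisted and apply for $g\geq 600$. Those in \cite{PW26}, which allow marked points, apply for $g>2000$. Both papers treat the smaller genera by further machine computation. We cut the logarithm of the generating function at half the relevant degree, a standard device for rapidly growing series (cf.\ \cite{Ben}). A single submultiplicative norm then controls all of the error terms, already for $g=71$.

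\begin{rem}
These three theorems and \eqref{eq:PW} also show that $H^*(\M_g)$ is Tate exactly when $g\leq 8$. We do not reprove the further results of \cite{CLPW} on $H^{13}(\Mb_{g,n})$ and on nonpolynomiality with marked points.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects background and deduces Theorem~\ref{thm:main} from the other three theorems. Section~\ref{sec:low} proves Theorem~\ref{thm:tate}. Sections~\ref{sec:forms} and~\ref{sec:twelve} prove Theorem~\ref{thm:twelve}. Section~\ref{sec:large}, which can be read on its own, proves Theorem~\ref{thm:large}.

\section{Preliminaries on point counts and pure cohomology}\label{sec:prelim}

\subsection{Criteria for polynomiality}

\begin{prop}\label{prop:criteria}
Let $g\geq 2$. If $H^*_c(\M_g)$ is Tate, then $N_g$ is polynomial. If $N_g$ is polynomial, then $\chi_{r,s}(\M_g)=0$ whenever $r\neq s$.
\end{prop}

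\begin{proof}
The number $N_g(q)$ is the point count both of the stack $\M_g$ and of its coarse space \cite[Proposition~1.3]{BFP}. Since $\M_g$ has a normal crossings compactification over $\Z$, the trace formula \cite{Beh} expresses it as the graded trace of Frobenius on $H^*_c(\M_g,\Q_\ell)$, for any prime $\ell\nmid q$. In the Tate case this trace is $\sum_j\chi_{2j}(\M_g)q^j$. Conversely, if $N_g$ is given by a polynomial $f$, then Katz's theorem \cite[Theorem~6.1.2]{Katz}, applied to the coarse space, says that $\sum\chi_{r,s}(\M_g)x^ry^s=f(xy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorems~\ref{thm:tate}--\ref{thm:large}]
We have $N_0=1$ and $N_1=q$, and Theorem~\ref{thm:tate} covers $2\leq g\leq 8$. For each $g\geq 9$, one of \eqref{eq:PW}, Theorem~\ref{thm:twelve}, and Theorem~\ref{thm:large} provides a nonzero $\chi_{r,s}(\M_g)$ with $r+s$ odd.
\end{proof}

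\subsection{Pure cohomology}
For a separated Deligne--Mumford stack $X$ of finite type over $\Q$, put $P^k_c(X)=\gr^W_kH^k_c(X)$. If $X$ is smooth, put $P^k(X)=W_kH^k(X)$. We use three standard facts about weights \cite{DelII,DelIII}.
\begin{enumerate}
\item[(P1)] If $X$ is smooth and $\overline X$ is a smooth compactification, then $H^k(\overline X)\to P^k(X)$ is surjective, and bijective in type $(k,0)$. The same therefore holds for restriction from $P^k(X)$ to a dense open substack.
\item[(P2)] If $X$ is smooth, then $P^*(X)$ and $P^*_c(X)$ are Poincar\'e dual.
\item[(P3)] If $P^*_c$ is Tate for every stratum of a finite stratification of $X$, or for the source of a proper surjection onto $X$, then $P^*_c(X)$ is Tate.
\end{enumerate}

\subsection{Stable graphs}
For a stable graph $\Gamma$, let $\M_\Gamma=\prod_v\M_{g_v,n_v}$ and $\Mb_\Gamma=\prod_v\Mb_{g_v,n_v}$. The weight spectral sequence is
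\begin{equation}\label{eq:wss}
E_1^{j,k}=\bigoplus_{|E(\Gamma)|=j}\big(H^k(\Mb_\Gamma)\otimes\det E(\Gamma)\big)^{\Aut\Gamma}\ \Longrightarrow\ H^{j+k}_c(\M_{g,n}),
\end{equation}
where $\Gamma$ runs over stable graphs of type $(g,n)$. If a vertex has $t$ loops, flipping them gives a subgroup $G_t\cong(\Z/2\Z)^t$ of $\Aut\Gamma$. It acts trivially on $E(\Gamma)$, and it acts on the moduli space at that vertex by swapping $t$ disjoint pairs of markings.

\begin{lem}\label{lem:vertex}
In a stable graph of type $(g,0)$, suppose that a vertex $v$ has genus $h$, carries $t$ loops, and meets $m$ other edges. Then $3h+3t+2m\leq 3g$.
\end{lem}

\begin{proof}
Cut the $m$ edges. The components not containing $v$ are stable graphs of some types $(h_i,m_i)$, with $\sum m_i=m$ and $g=h+t+\sum(h_i+m_i-1)$. Hence
\[
3g-3h-3t-2m=\sum(3h_i-3+m_i)\geq 0.\qedhere
\]
\end{proof}

\subsection{Genus one}
Let $\s_k$ be the motivic structure attached to the cusp forms of weight $k$ for $\SL_2(\Z)$. It is zero for $k<12$.

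\begin{lem}\label{lem:one}
If $k>0$ and $P^k(\M_{1,2t+m})^{G_t}\neq 0$, then $11\leq k\leq t+m$.
\end{lem}

\begin{proof}
By \cite[Proposition~2.2]{CLP24}, the group $P^k(\M_{1,n})$ is spanned by the pullbacks of $P^k(\M_{1,A})\cong\s_{k+1}\otimes\sgn$, where $A$ runs over the sets of $k$ markings. So $k\geq 11$. If $k>t+m$, then each $A$ contains one of the $t$ pairs. Swapping that pair acts by $-1$ on the corresponding pullback, so averaging over $G_t$ kills every generator.
\end{proof}

\subsection{Local systems and genus two}
For $h\geq 2$, let $\pi\colon\cC\to\M_h$ be the universal curve and let $\V=R^1\pi_*\Q$. The fiber power $\cC^n$ contains $\M_{h,n}$ as a dense open substack. Its Leray spectral sequence degenerates, so up to semisimplification
\begin{equation}\label{eq:leray}
P^k(\cC^n)\cong\bigoplus_{A,B}P^{k-|A|-2|B|}(\M_h,\V^{\otimes A})(-|B|).
\end{equation}
Here $A,B\subset\{1,\dots,n\}$ are disjoint, permutations of $A$ act with the Koszul sign, and $P^i$ of a local system of weight $d$ means $W_{i+d}H^i$.

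For $h=2$, let $\V_{a,b}\subset\V^{\otimes(a+b)}$ be the irreducible symplectic local system with highest weight $a\geq b\geq 0$.

\begin{lem}\label{lem:two}
\leavevmode
\begin{enumerate}
\item If $a\leq 9$ and $a+b\leq 12$, then $P^*(\M_2,\V_{a,b})$ is Tate.
\item The type $(17,0)$ part of $P^i(\M_2,\V_{a,b})$ has dimension one for $(i,a,b)=(3,7,7)$ and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The stack $\M_2$ is dense and open in $\A_2$. By (P1), applied to powers of the universal abelian surface, we may replace $\M_2$ by $\A_2$. The cohomology is Tate for $a=b=0$ and zero for $a+b$ odd. In the other cases, Petersen's theorem \cite[Theorem~2.1 and Remark~2.2]{Pet} and Poincar\'e duality show that $P^*(\A_2,\V_{a,b})$ is Tate apart from two contributions in degree three. The first is a sum of copies of $\s_{a-b+2}(-b-1)$. It vanishes for $a\leq 9$, and it never has a part of type $(17,0)$. The second is attached to the cusp forms for $\Sp_4(\Z)$ of weight $\Sym^{a-b}\otimes\det^{b+3}$. It vanishes when there are no such forms, and its part of type $(a+b+3,0)$ is the space of these forms \cite[Theorem~VI.5.5]{FC}.

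This space of cusp forms embeds in the covariants of binary sextics of degree $3+(a+b)/2$ and order $a-b$ \cite{CFvdG}. A cusp form vanishes on irreducible nodal curves, so its covariant is divisible by the discriminant, which has degree ten and order zero. For $a+b\leq 14$ this leaves only $(a,b)=(7,7)$, where the space is spanned by Igusa's cusp form of weight ten.
\end{proof}

\section{Polynomiality for \texorpdfstring{$g\leq 8$}{g <= 8}}\label{sec:low}

In this section we prove Theorem~\ref{thm:tate}. We first recall what is known in genus at least three.

\begin{prop}[\cite{CL22,CL24,CLP24}]\label{prop:three}
If $h\geq 3$ and $2h+n\leq 16$, then $P^*(\M_{h,n})$ is Tate.
\end{prop}

\begin{proof}
By \cite[Proposition~4.5]{CLP24}, the ring $P^*(\M_{h,n})$ is tautological for $h=3,4,5,6,7$ and $n\leq 11,11,7,5,3$, respectively. This leaves $\M_8$. A curve of genus eight has gonality $d\leq 5$, and the locus of gonality $d$ is the proper image of an open part of the Hurwitz stack of degree $d$. Splitting types stratify that stack into pieces which, up to finite gerbes, are quotients $[U/G]$ \cite[Section~3]{CL24}. Here $G$ is a linear algebraic group with a split maximal torus, and $U$ is open in a representation of $G$. The pure cohomology of $[U/G]$ is a quotient of $H^*(BG)$, so it is Tate. Now apply (P2) and (P3).
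\end{proof}

\begin{lem}\label{lem:local}
If $3h+3t+2m\leq 24$ and $n=2t+m$, then $P^*(\M_{h,n})^{G_t}$ is Tate.
\end{lem}

\begin{proof}
The hypothesis gives $2h+n\leq 16$, so Proposition~\ref{prop:three} covers $h\geq 3$. For $h=0$, the space $\M_{0,n}$ is open in an affine space. For $h=1$ we have $t+m\leq 10$, and Lemma~\ref{lem:one} applies.

For $h=2$ we have $t+m\leq 9$ and $n\leq 12$. By (P1) it suffices to treat $P^*(\cC^n)^{G_t}$. Up to semisimplification, this is the pure cohomology of the local system on $\M_2$ with fiber
\[
H^*(C^n)^{G_t}=H^*(\Sym^2C)^{\otimes t}\otimes H^*(C)^{\otimes m}.
\]
Each of the $t+m$ factors is a sum of Tate twists of $\Q$, $\V$, and $\bigwedge^2\V$, all of whose torus weights have first coordinate at most one. So only twists of $\V_{a,b}$ with $a\leq t+m\leq 9$ occur. Also $a+b\leq n\leq 12$, by \eqref{eq:leray}. Lemma~\ref{lem:two}(1) finishes the proof.
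\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
Let $\cX_j$ be the stack of stable genus $g$ curves with an ordered list of $j$ distinct nodes. It is smooth and proper, and the term $E_1^{j,k}$ of \eqref{eq:wss} is the sign-isotypic part of $H^k(\cX_j)=P^k_c(\cX_j)$. So it suffices to show that $P^*_c(\cX_j)$ is Tate.

Stratify $\cX_j$ by topological type. A stratum has the form $[\M_\Gamma/K]$, where $K\subset\Aut\Gamma$ is the subgroup preserving each listed edge. Every loop flip lies in $K$, whether or not the loop is listed. Therefore
\[
P^*([\M_\Gamma/K])\subset\bigotimes_v P^*(\M_{g_v,n_v})^{G_{t_v}},
\]
where $t_v$ is the number of loops at $v$. Since $3g\leq 24$, the right side is Tate by Lemmas~\ref{lem:vertex} and~\ref{lem:local}. We conclude by (P2) and (P3).
\end{proof}

\section{Holomorphic seventeen-forms on \texorpdfstring{$\Mb_{g,n}$}{Mgn}}\label{sec:forms}

Write $\Omega_{g,n}=H^{17,0}(\Mb_{g,n})$. There are no nonzero holomorphic $k$-forms on any $\Mb_{g,n}$ for $1\leq k\leq 8$ \cite{AC,BFP,CLP23}. The K\"unneth formula therefore gives
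\begin{equation}\label{eq:kunneth}
H^{17,0}(\Mb_\Gamma)=\bigoplus_v\Omega_{g_v,n_v}.
\end{equation}
We have $\Omega_{0,n}=0$, and Lemma~\ref{lem:one} says all that we need in genus one. The other genera are covered by the following case of \cite[Theorem~1.1]{CLPW3}; for $\Mb_{2,14}$ see also \cite[\S3.5]{FP}. Our argument in genus two follows \cite{CLPW3}. For $g\geq 3$ we combine the induction of Arbarello and Cornalba \cite{AC} with a comparison of growth rates in $n$. Below, $V_\lambda$ is the Specht module of a partition $\lambda$.

\begin{prop}\label{prop:forms}
We have $\Omega_{g,n}=0$ for $g\geq 3$. In genus two, $\Omega_{2,n}=0$ for $n<14$, and
\[
\Omega_{2,n}\cong\Ind_{\bbS_{14}\times\bbS_{n-14}}^{\bbS_n}\big((V_{7,7}\otimes\sgn)\boxtimes\mathbf 1\big)\qquad\text{for } n\geq 14.
\]
\end{prop}

We use that $\Mb_{g,n}$ is unirational when $g=3$ and $n\leq 14$, and when $g\geq 4$ and $2g+n\leq 19$; see \cite{Log,CF} and the table in \cite{KT}. In these cases $\Omega_{g,n}=0$. Let $\xi\colon\Mb_{g-1,n+2}\to\Mb_{g,n}$ be the gluing map.

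\begin{lem}\label{lem:xi}
For $g\geq 3$, the map $\xi^*\colon\Omega_{g,n}\to\Omega_{g-1,n+2}$ is injective.
\end{lem}

\begin{proof}
We induct on $n$. If $2g-2+n\leq 17$, the source is zero by unirationality. Otherwise $H^{17}_c(\M_{g,n})=0$, by Harer's bound $4g-4+n$ on the virtual cohomological dimension \cite{Har}. Then \eqref{eq:wss} shows that a class in $H^{17}(\Mb_{g,n})$ is zero if it pulls back to zero on $\Mb_\Gamma$ for every one-edge graph $\Gamma$.

Suppose that $\xi^*\alpha=0$, and let $\Gamma$ have two vertices joined by one edge. By \eqref{eq:kunneth}, it is enough to show that $\alpha$ vanishes on each factor $\Mb_{h,m}$ of $\Mb_\Gamma$, mapped to $\Mb_{g,n}$ by attaching a fixed curve of our choice. If $h<g$, choose a curve with a nonseparating node. The map then factors through $\xi$, so the pullback of $\alpha$ is zero. If $h=g$, then $m<n$, and the pullback of $\alpha$ is again killed by $\xi^*$. It is zero by induction.
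\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Let $g\geq 2$. A summand twisted by $\Q(-1)$ has no part of type $(17,0)$, so (P1) and \eqref{eq:leray} give
\begin{equation}\label{eq:subsets}
\Omega_{g,n}\cong\bigoplus_{A\subset\{1,\dots,n\}}P^{17-|A|}(\M_g,\V^{\otimes A})^{17,0}.
\end{equation}
In particular, $\dim\Omega_{g,n}=\sum_s d_{g,s}\binom ns$ for integers $d_{g,s}\geq 0$ that do not depend on $n$.

For $g=2$, Weyl's construction writes $\V^{\otimes A}$ as $\bigoplus_{a+b=|A|}\V_{a,b}\otimes V_{a,b}$ plus summands twisted by $\Q(-1)$. By Lemma~\ref{lem:two}(2), only the subsets with $|A|=14$ contribute to \eqref{eq:subsets}. Each contributes $V_{7,7}$, tensored with the Koszul sign. This proves the statement in genus two.

Lemma~\ref{lem:xi} now gives $\dim\Omega_{3,n}=O(n^{14})$, so $d_{3,s}=0$ for $s>14$. Since $\Omega_{3,14}=0$, we also have $d_{3,s}=0$ for $s\leq 14$. Hence $\Omega_{3,n}=0$ for all $n$, and Lemma~\ref{lem:xi} extends this to every $g\geq 3$.
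\end{proof}

\section{Computing the type \texorpdfstring{$(17,0)$}{(17,0)} Euler characteristic of \texorpdfstring{$\M_{12}$}{M12}}\label{sec:twelve}

We now prove Theorem~\ref{thm:twelve}. We split graphs at a special vertex and sort the pieces by their excess, following the method of \cite{PW24,CLPW3}.

\subsection{A symmetric algebra of graphs}
Let $W=\CC^2$, $D=\bigwedge^2W$, and $S^i=\Sym^iW$. We work with $\Z/2\Z$-graded representations of $\GL(W)$ and the Koszul sign rule, and write $\Pi$ for change of parity. The class of a graded representation is its even part minus its odd part. A variable $u$ records genus. Let $\Exp$ be the operation on classes induced by taking the graded symmetric algebra. It turns sums into products.

Let $z_{h,m}=\sum_i(-1)^iW_0H^i_c(\M_{h,m})$, a virtual representation of $\bbS_m$. Write $z_{h,m}[W-1]$ for the class of $z_{h,m}\otimes_{\bbS_m}(W\oplus\Pi\CC)^{\otimes m}$.

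\begin{prop}\label{prop:exp}
The number $-\chi_{17,0}(\M_{12})$ is the multiplicity of $u^{10}D^7$ in $\Exp(\Phi)$, where
\[
\Phi=-u(1-W+D)+\sum_{m\geq 1,\ 2h+m\geq 3}u^{h+m-1}z_{h,m}[W-1].
\]
\end{prop}

\begin{proof}
By \eqref{eq:wss} and \eqref{eq:kunneth},
\[
-\chi_{17,0}(\M_{12})=\sum_{(\Gamma,v)}(-1)^{|E(\Gamma)|}\dim\big(\Omega_{g_v,n_v}\otimes\det E(\Gamma)\big)^{\Aut(\Gamma,v)},
\]
summed over stable graphs of type $(12,0)$ with a chosen vertex. If $g_v=1$, then Lemma~\ref{lem:vertex} gives $t+m\leq 16$, and the term vanishes by Lemma~\ref{lem:one} and (P1). By Proposition~\ref{prop:forms}, only $g_v=2$ remains. Schur--Weyl duality rewrites the genus two part of that proposition as
\[
\Omega_{2,n}\cong\Hom_{\GL(W)}\big(D^7,(\CC\oplus\Pi W)^{\otimes n}\big).
\]
So the sum is the multiplicity of $u^{10}D^7$ in the class of
\begin{equation}\label{eq:graphs}
\bigoplus_{(\Gamma,v)}u^{g(\Gamma)-2}\Big((\CC\oplus\Pi W)^{\otimes n_v}\otimes(\Pi\CC)^{\otimes E(\Gamma)}\Big)^{\Aut(\Gamma,v)},
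\end{equation}
where $\Gamma$ now has arbitrary genus and $v$ has genus two.

Such a pair $(\Gamma,v)$ is an unordered collection of branches at $v$. A branch is either a loop, or a stable graph of some type $(h,m)$ with $m\geq 1$ and all legs attached to $v$. An automorphism permutes isomorphic branches and acts on each of them. Hence \eqref{eq:graphs} is the graded symmetric algebra on its one-branch part.

A loop adds one to the genus and contributes $\Pi\Sym^2(\CC\oplus\Pi W)$, of class $-(1-W+D)$. A branch of type $(h,m)$ adds $h+m-1$ to the genus. Each of its $m$ attaching edges carries $\Pi\CC\otimes(\CC\oplus\Pi W)=W\oplus\Pi\CC$. Its other edges, summed over all graphs of type $(h,m)$, give the row $k=0$ of \eqref{eq:wss}, of class $z_{h,m}$. So the one-branch part has class $\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twelve}}
Give $u^a$ times a representation of degree $b$ the \emph{excess} $3a-2b$. Excess is additive in products, and $u^{10}D^7$ has excess $2$. The degree $m-e$ part of $u^{h+m-1}z_{h,m}[W-1]$ has excess $3h-3+m+2e$. So the following table lists all terms of $\Phi$ of excess at most $3$. The values of $z_{h,m}$ are classical; see \cite{Get} for genus zero and \cite{CGP} for genus one.
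\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccccc}
\text{branch}&z_{h,m}&\text{excess }-1&0&1&2&3\\ \hline
\text{loop}& &-uD& &uW& &-u\\
(0,3)&V_3& &u^2S^3& &-u^2S^2& \\
(0,4)&-V_{2,2}& & &-u^3D^2& &u^3WD\\
(0,5)&V_{3,1,1}& & & &0& \\
(0,6)&-V_{3,3}-V_{4,1,1}-V_{2,2,1,1}& & & & &-u^5D^3\\
(1,1),\,(1,2)&0& & &0&0&0\\
(1,3)&-V_{1,1,1}& & & & &0
\end{array}
\]
To fill in the entries, note that the degree $m$ part of $V_\lambda[W-1]$ is the Schur functor of $\lambda$ applied to $W$. It vanishes if $\lambda$ has three or more rows. The degree $m-1$ part is minus the sum of the Schur functors obtained by removing one box from $\lambda$.

The only term of negative excess is $-uD$. As $D$ is one-dimensional, $\Exp(-uD)=1-uD$. We may therefore discard everything of excess at least $4$ from the other factors of $\Exp(\Phi)$. Since $WS^2=S^3+WD$, we have
\[
\Exp(uW-u^2S^2+u^3WD)=1+uW+(\text{terms of excess at least }4).
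\]
Thus $\Exp(\Phi)$ has the same excess $2$ part as
\[
(1-uD)(1+uW)(1-u^3D^2)(1-u)(1-u^5D^3)\cdot\sum_{i\geq 0}u^{2i}\Sym^i(S^3).
\]
The last factor has excess $0$. The nonconstant terms of the five binomials have excesses $-1,1,1,3,3$, so the excess $2$ part of their product is $u^2D-u^4WD^2+u^6D^4$. The degree $14$ part of the coefficient of $u^{10}$ in $\Exp(\Phi)$ is therefore
\[
D\cdot\Sym^4(S^3)-WD^2\cdot\Sym^3(S^3)+D^4\cdot\Sym^2(S^3).
\]
In degree $14$, the multiplicity of $D^7$ is the dimension of the $\SL(W)$-invariants. As representations of $\SL(W)$,
\begin{gather*}
\Sym^4(S^3)=S^{12}+S^8+S^6+S^4+S^0,\\
\Sym^3(S^3)=S^9+S^5+S^3,\qquad \Sym^2(S^3)=S^6+S^2.
\end{gather*}
The first contains one invariant, the discriminant. The second does not contain $W$, and the third contains no invariant. So the multiplicity is $1$, and Proposition~\ref{prop:exp} gives $\chi_{17,0}(\M_{12})=-1$. \qed

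\section{Estimating the weight eleven Euler characteristic}\label{sec:large}

\subsection{The generating function}
Let $B_r(x)$ be the Bernoulli polynomials, let $B_r=B_r(0)$, and let $\mu$ be the M\"obius function. For $j,\ell\geq 1$, put
\[
\beta_j(x)=\frac{B_{j+1}(x)-B_{j+1}}{j(j+1)},\qquad
X_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)(1-w^d),\qquad
e_\ell=\sum_{d\mid\ell}\mu(\ell/d)u^{\ell-d}.
\]
We abbreviate $\beta_j(w)$ to $\beta_j$. For a polynomial $f(w)$, let $T(f)$ be the sum of its coefficients in degrees at most ten. The case without markings of \cite[Theorem~7.1]{PW24} states that
\begin{equation}\label{eq:gf}
\tfrac12\chi_{11}(\M_{n+1})=-T\big([u^n]\exp L\big)\qquad\text{for } n\geq 1,
\end{equation}
where
\[
L=\sum_{\ell\geq 1}\Big(X_\ell\log\big((1-u^\ell)e_\ell\big)-\sum_{j\geq 1}\beta_j(X_\ell)\big(\ell u^\ell/e_\ell\big)^j\Big).
\]
The $\ell$th summand is the series $\log U_\ell(X_\ell,u)$ of \cite{PW24}. We have collected its Stirling expansion into Bernoulli polynomials, as is done for $\ell=1$ in \cite[Section~3]{PW26}.

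M\"obius inversion gives $\sum_\ell X_\ell\log(1-u^\ell)=\log\frac{1-u}{1-uw}$. Also $e_1=1$, $X_1=1-w$, and $\beta_j(1-w)=(-1)^{j+1}\beta_j$. Hence
\begin{equation}\label{eq:L}
L=\log\frac{1-u}{1-uw}+\sum_{j\geq 1}\beta_j\cdot(-u)^j+\sum_{\ell\geq 2}X_\ell\log e_\ell-\sum_{\ell\geq 2}\sum_{j\geq 1}\beta_j(X_\ell)\big(\ell u^\ell/e_\ell\big)^j.
\end{equation}
We have $e_2=1-u$, $e_3=e_4=1-u^2$, and
\[
\beta_1=\frac{w^2-w}{2}=-X_2,\qquad\beta_2=\frac{2w^3-3w^2+w}{12},\qquad\beta_3=\frac{w^4-2w^3+w^2}{12}.
\]
So the coefficient of $u$ in $L$ is $w-1$, and the coefficient of $u^2$ is
\[
\tfrac12(w^2-1)+\beta_2-\tfrac12X_2-X_3-X_4-2\beta_1(X_2)=w^3-\tfrac12w^2-\tfrac12.
\]
It follows that
\begin{equation}\label{eq:start}
\exp L=1+(w-1)u+(w^3-w)u^2+O(u^3).
\end{equation}

\subsection{Estimates for Bernoulli polynomials}
Let $\|f\|$ be the sum of the absolute values of the coefficients of a polynomial $f(w)$. This norm is submultiplicative. Put
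\[
\gamma_j=\frac{2\,(j-1)!}{(2\pi)^{j+1}}.
\]
The expansion $B_{j+1}(w)=\sum_i\binom{j+1}{i}B_{j+1-i}w^i$ and Euler's formula for the Bernoulli numbers give
\begin{equation}\label{eq:beta}
\beta_j=-\gamma_j\sum_{i=1}^{j+1}\theta_{j+1-i}\frac{(2\pi w)^i}{i!},
\end{equation}
where $\theta_0=-1/2$, $\theta_1=\pi/2$, and $\theta_r=\zeta(r)\cos(\pi r/2)$ for $r\geq 2$.

\begin{lem}\label{lem:top}
Let $j\geq 35$. Then $|T(\beta_jf)|\leq 47\gamma_j\|f\|$ for every polynomial $f$. Moreover:
\begin{enumerate}
\item if $j$ is odd, then $|T(\beta_j)|>6.4\,\gamma_j$ and $\big|[w^{10}]\beta_j\big|<27\gamma_j$;
\item if $j$ is even, then $|T(\beta_j)|>11.8\,\gamma_j$ and $[w^{10}]\beta_j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\leq 10$, the index $r=j+1-i$ in \eqref{eq:beta} is at least $26$. So $\zeta(r)-1<10^{-7}$, and $\theta_r=0$ for odd $r$. Also $e^{2\pi}<540$. Hence, modulo $w^{11}$ and up to an error of norm less than $10^{-4}$, the polynomial $\pm\beta_j/\gamma_j$ equals $\cos(2\pi w)-1$ for odd $j$ and $\sin(2\pi w)$ for even $j$. The partial sums of the nonzero Taylor coefficients up to degree ten are, to two decimals,
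\[
\begin{array}{lrrrrr}
\cos(2\pi w)-1:&-19.74,&45.20,&-40.26,&19.99,&-6.44,\\
\sin(2\pi w):&6.28,&-35.06,&46.55,&-30.16,&11.90.
\end{array}
\]
Since $T(w^i\beta_j)$ is the sum of the coefficients of $\beta_j$ up to degree $10-i$, all claims follow.
\end{proof}

\begin{lem}\label{lem:bottom}
If $0<x\leq 1/4$ and $Jx\leq 9$, then $\sum_{2\leq j\leq J}\|\beta_j\|x^j\leq x/3$.
\end{lem}

\begin{proof}
We have $|\theta_r|\leq\pi^2/6$, and $(j-1)!\leq(j/2)^{j-1}$ by the inequality of means. Since $4\pi>12.5$, equation \eqref{eq:beta} gives, for $j\leq J$,
\[
\|\beta_j\|x^{j-1}\leq\frac{e^{2\pi}}{12}(j-1)!\Big(\frac{x}{2\pi}\Big)^{j-1}\leq 45\Big(\frac{jx}{4\pi}\Big)^{j-1}\leq 45\Big(\frac{\min(j,36)}{50}\Big)^{j-1}.
\]
The function $(j/50)^{j-1}$ is log-convex and is at most $10^{-4}$ at $j=5$ and at $j=36$. It is therefore at most $10^{-4}$ in between. Using $\|\beta_2\|=1/2$ and $\|\beta_3\|=1/3$ for the first two terms, we get
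\[
\sum_{2\leq j\leq J}\|\beta_j\|x^{j-1}\leq\frac18+\frac1{48}+45\Big(0.08^3+32\cdot 10^{-4}+\frac{0.72^{36}}{0.28}\Big)<\frac13.\qedhere
\]
\end{proof}

\subsection{Cutting the logarithm in half}
Fix $n\geq 70$ and put $\rho=35/(2n)$, so that $\rho\leq 1/4$. From now on we work in $\R[w,u]/(u^{n+1})$, with the submultiplicative norm
\[
\Big\|\sum_{k\leq n}f_k(w)u^k\Big\|_\rho=\sum_{k\leq n}\|f_k\|\rho^k.
\]
Define $H$, $G$, and polynomials $Q_k(w)$ by
\[
H=\sum_{n/2<j\leq n}\beta_j\cdot(-u)^j,\qquad G=L-H,\qquad\exp G=\sum_{k\leq n}Q_ku^k.
\]
By \eqref{eq:start}, we have $Q_0=1$, $Q_1=w-1$, and $Q_2=w^3-w$.

\begin{lem}\label{lem:Q}
We have $\sum_{2\leq k\leq n}\|Q_k\|\rho^k<2.2$.
\end{lem}

\begin{proof}
We first show that $\|G-(w-1)u\|_\rho<0.8$. This element is obtained from \eqref{eq:L} by removing $H$ and deleting the term linear in $u$ from every summand. Note that $\|X_\ell\|\leq 1$ for $\ell\geq 2$. There are four contributions.

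\smallskip
(a) The series $\log\frac{1-u}{1-uw}$ and $X_2\log e_2$ contribute at most $3\big(\log\frac43-\frac14\big)<0.12$.

\smallskip
(b) The terms $\beta_j\cdot(-u)^j$ with $2\leq j\leq n/2$ contribute at most $\rho/3<0.09$. This is Lemma~\ref{lem:bottom}, which applies because $n\rho/2<9$.

\smallskip
(c) Put $\delta_\ell=\|e_\ell-1\|_\rho$, so that $\delta_\ell\leq\sum_{d\mid\ell,\,d<\ell}4^{d-\ell}$. Then $\delta_2\leq\frac14$ and
\[
\sum_{\ell\geq 3}\delta_\ell\leq\sum_{d\geq 1}\frac1{4^d-1}-\frac14\leq\frac49-\frac14=\frac7{36}.
\]
So the terms $X_\ell\log e_\ell$ with $\ell\geq 3$ contribute at most $-\log(1-\frac7{36})<0.22$.

\smallskip
(d) For $\ell\geq 2$, put $x_\ell=\frac43\ell\rho^\ell$, which is at most $\frac16$. Since $\delta_\ell\leq\frac14$, we have $\|\ell u^\ell/e_\ell\|_\rho\leq x_\ell$. In the double sum of \eqref{eq:L}, only $j\leq n/\ell$ matters, and $(n/\ell)x_\ell\leq\frac43n\rho^2<9$. Also $\|\beta_j(X_\ell)\|\leq\|\beta_j\|$ and $\|\beta_1\|=1$. By Lemma~\ref{lem:bottom}, the double sum contributes at most
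\[
\sum_{\ell\geq 2}\frac43x_\ell\leq\frac{16}9\sum_{\ell\geq 2}\frac{\ell}{4^\ell}=\frac{16}9\cdot\frac7{36}<0.35.
\]

These four bounds add up to less than $0.8$, as claimed. Hence $\|G\|_\rho<1.3$, and
\[
\|\exp G-1-(w-1)u\|_\rho<0.8+\sum_{i\geq 2}\frac{1.3^i}{i!}=e^{1.3}-1.5<2.2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}
Let $n=g-1\geq 70$. Since $H^2=0$, we have $\exp L=(1+H)\exp G$. So \eqref{eq:gf} becomes
\begin{equation}\label{eq:sum}
-\tfrac12\chi_{11}(\M_g)=\sum_{0\leq k<n/2}(-1)^{n-k}\,T(\beta_{n-k}Q_k)+T(Q_n).
\end{equation}
Lemma~\ref{lem:top} applies to every $\beta_{n-k}$ in this sum, and $\gamma_{n-k}=\gamma_n\prod_{i=1}^k\frac{2\pi}{n-i}$.

\smallskip
\emph{The terms $k=0,1$.} We have $T(\beta_{n-1}Q_1)=-[w^{10}]\beta_{n-1}$. For odd $n$ this is zero, while $|T(\beta_n)|>6.4\,\gamma_n$. For even $n$ it has absolute value at most $27\cdot\frac{2\pi}{69}\gamma_n<2.5\,\gamma_n$, while $|T(\beta_n)|>11.8\,\gamma_n$. In both cases the sum of these two terms has absolute value greater than $6.4\,\gamma_n$.

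\smallskip
\emph{The term $k=2$.} Since $\|Q_2\|=2$, its absolute value is at most $94\cdot\frac{(2\pi)^2}{69\cdot 68}\gamma_n<0.8\,\gamma_n$.

\smallskip
\emph{The remaining terms.} For $i<n/2$, the number $(n-i)\rho=\frac{35}2(1-\frac in)$ exceeds $2\pi$ and is at least $(70-i)/4$. So for $3\leq k<n/2$,
\[
|T(\beta_{n-k}Q_k)|\leq 47\cdot\frac{(8\pi)^3}{69\cdot 68\cdot 67}\,\gamma_n\|Q_k\|\rho^k\leq 2.4\,\gamma_n\|Q_k\|\rho^k.
\]
Next, the inequality $n!\geq\sqrt{2\pi n}\,(n/e)^n$ gives
\[
\gamma_n\rho^n\geq\sqrt{\frac2{\pi n}}\Big(\frac{35}{4\pi e}\Big)^n>\sqrt{\frac2{\pi n}}\cdot 1.024^n.
\]
The right side exceeds $1/2$ at $n=70$ and increases from there. Therefore we also have $|T(Q_n)|\leq\|Q_n\|\leq 2.4\,\gamma_n\|Q_n\|\rho^n$. By Lemma~\ref{lem:Q}, the remaining terms of \eqref{eq:sum} have total absolute value at most $2.4\cdot 2.2\,\gamma_n<5.3\,\gamma_n$.

\smallskip
Combining the three estimates, we obtain
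\[
|\chi_{11}(\M_g)|>2\,(6.4-0.8-5.3)\,\gamma_n=1.2\cdot\frac{(g-2)!}{(2\pi)^g}.
\]
This proves Theorem~\ref{thm:large} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
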